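\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\C{{\mathbb C}}
\def\U{{\mathcal U}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\Var{{\rm Var}}
\def\dbar{\bar\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title[]{The uniqueness problem for $p$-Bergman minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the uniqueness problem of Chen and Zhang. For every $0<p<1$ the extremal function of the $p$-Bergman kernel can fail to be unique, even on a smoothly bounded strongly convex domain.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a bounded domain in $\C^n$, let $a$ be a point of $\Omega$ and let $p>0$. The {\it $p$-Bergman kernel} is defined by
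$$
1/K_p(a)=\inf\Big\{\int_\Omega |f|^p;\ f \text{ holomorphic},\ f(a)=1\Big\}.
$$
The infimum is attained, and a function that attains it is called a {\it $p$-minimizer} at $a$. For $p=2/m$ this extremal problem goes back to the work of Narasimhan and Simha on pluricanonical forms, \cite{NS}. The general theory was developed by Chen and Zhang in \cite{CZ}. They show that the minimizer is unique when $p\geq 1$, which allows them to define the kernel off the diagonal. The {\it uniqueness problem} asks whether the same is true for $0<p<1$. It is recorded as open in the recent paper of Chen and Yang, \cite{CY}, who prove uniqueness for the limiting problem at $p=0$. Uniqueness also holds for all $p$ on the ball and on simply connected plane domains, by the submean inequality and a change of variables.

We show that the answer is negative for every $p$ between 0 and 1.

\begin{thm}
Let $0<p<1$ and $\epsilon>0$. Then there are an integer $n$ and a smoothly bounded strongly convex domain $\Omega$ in $\C^n$, with
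$$
\{|z|<1-\epsilon\}\subset\Omega\subset\{|z|<1+\epsilon\},
$$
which has more than one $p$-minimizer at the origin.
\end{thm}

Our proof gives no bound for $n$. If convexity is not required there are explicit examples in the plane. They also show that the $C^{1,1}$-regularity of $K_p$, proved for $p\geq 1$ by Chen and Xiong in \cite{CX}, does not extend to any smaller exponent.

\begin{thm}
Let $0<p<1$ and let $r>0$ be sufficiently small. Then the annulus $\{r<|z|<1\}$ contains a circle $|z|=a$ at each point of which there is more than one $p$-minimizer and $K_p$ is not differentiable.
\end{thm}

Products with a ball give counterexamples in every dimension. The situation resembles that for zeros of the classical Bergman kernel, which were found on annuli by Skwarczy\'nski, \cite{Sk}, and on convex domains of high dimension by Boas, Fu and Straube, \cite{BFS}.

The reason behind both theorems is that when $p<1$ it never pays to divide the mass of $|f|^p$ between two distant regions, since $t^p+(1-t)^p>1$ for $0<t<1$. If two such regions are equally favourable, a minimizer has to choose one of them. On an annulus this can be seen directly from the Laurent expansion. On a convex domain there are no evident candidates for the two regions, and we need a more flexible form of the principle. In section 2 we prove that for a uniformly plurisubharmonic weight $\Phi$, the measure $|f|^pe^{-\Phi}$ of a minimizer satisfies a Poincar\'e inequality with a constant independent of the dimension. Here H\"ormander's $L^2$-estimate plays the role of the variance inequality of Brascamp and Lieb, \cite{BL}, as it does in Berndtsson's complex version of Pr\'ekopa's theorem, \cite{B}.

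In section 3 we show that the logarithm of the minimal integral is not a convex function of the weight, even among convex weights on $\C$. In section 4 this defect is amplified by coupling many copies of the weight, in the manner of the Curie--Weiss model of statistical mechanics. The resulting weight has a symmetry which, by the Poincar\'e inequality, no minimizer can share. Theorem 1.2 is proved in the last section, which is independent of the others.

\section{A Poincar\'e inequality for minimizers}

By a {\it weight} we mean a continuous real function $\Phi$ on $\C^n$ such that $e^{-\Phi}$ is integrable. Integrals are taken with respect to Lebesgue measure unless another measure is indicated. Fix $0<p\leq 2$ and put
$$
m(\Phi)=\inf\Big\{\int_{\C^n}|f|^pe^{-\Phi};\ f\text{ entire},\ f(0)=1\Big\}.
$$
By the submean inequality, Montel's theorem and Fatou's lemma, the infimum is positive and attained. With a minimizer $f$ we associate the probability measure $\mu$ with density
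$$
|f|^pe^{-\Phi}/m(\Phi).
$$
For a sum of two weights in separate variables we have
\be\label{product}
m\big(\Phi(x)+\Phi'(y)\big)=m(\Phi)\,m(\Phi').
\ee
One inequality follows by taking a product of minimizers. For the other we integrate the inequality $\int|f(x,y)|^pe^{-\Phi(x)}dx\geq m(\Phi)|f(0,y)|^p$ against $e^{-\Phi'(y)}$.

The next proposition records the first and second variations at a minimizer.

\begin{prop}\label{variation}
Let $f$ be a minimizer, and let $h$ be a function in $L^2(\mu)$ such that $fh$ is entire. Then
$$
\int h\,d\mu=h(0)
\quad\text{and}\quad
(1-p)\Var_\mu(\Re h)\leq \Var_\mu(\Im h).
$$
\end{prop}

It is a consequence of the following expansion, which will be needed again in section 3.

\begin{lma}\label{expansion}
Let $\mu$ be a probability measure, let $h\in L^2(\mu)$ and let $g$ be real and bounded. Then, as the real number $t$ tends to 0,
\begin{multline*}
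\int|1+th|^pe^{-tg}d\mu=1+t\int(p\Re h-g)\,d\mu\\
+\frac{t^2}{2}\int\big((p\Re h-g)^2-p\Re (h^2)\big)d\mu+o(t^2).
\end{multline*}
\end{lma}
\begin{proof}
The expansion holds pointwise, since $\log|1+th|=t\Re h-t^2\Re(h^2)/2+O(t^3)$. As $p\leq2$, we have
$$
\big||1+w|^p-1-p\Re w\big|\leq C|w|^2
$$
for all complex $w$. So for $|t|\leq1$ the integrand differs from its first order Taylor polynomial by at most $Ct^2(1+|h|^2)$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variation}]
After subtracting a constant we may assume that $h(0)=0$. Then $f(1+th)$ competes in the definition of $m(\Phi)$, so $\int|1+th|^pd\mu\geq1$. We use the lemma with $g=0$. The linear term must vanish, for $h$ as well as for $ih$, so $h$ has mean zero. The quadratic term must be nonnegative, which means that
$$
p\int(\Re h)^2d\mu\geq\int\big((\Re h)^2-(\Im h)^2\big)d\mu.
$$
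This is the second claim.
\end{proof}

Thus, when $p<1$, such a function $h$ cannot be almost real unless it is almost constant. We combine this with H\"ormander's theorem, \cite{H}, in the following form.

\begin{thm}[H\"ormander]
Let $c>0$ and let $\Psi-c|z|^2$ be plurisubharmonic on $\C^n$ and not identically $-\infty$. If $\alpha=\sum\alpha_jd\bar z_j$ is a $\dbar$-closed form, then there is a solution of $\dbar v=\alpha$ with
$$
\int|v|^2e^{-\Psi}\leq\frac1c\int\sum|\alpha_j|^2e^{-\Psi},
$$
provided that the right hand side is finite.
\end{thm}

\begin{thm}\label{poincare}
Let $0<p<1$ and $c>0$, and let $\Phi$ be a weight such that $\Phi-c|z|^2$ is plurisubharmonic. Let $\mu$ be the measure of any minimizer. Then
$$
\Var_\mu(S)\leq\frac{2-p}{4c(1-p)}\int|\nabla S|^2d\mu
$$
for all bounded smooth real functions $S$ with bounded gradient.
\end{thm}
\begin{proof}
Let $f$ be the minimizer. We solve $\dbar v=f\dbar S$ with the weight $\Psi=\Phi+(2-p)\log|f|$, and put $u=v/f$. Since $\sum|\partial S/\partial\bar z_j|^2=|\nabla S|^2/4$, H\"ormander's estimate becomes
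$$
\|u\|^2\leq\frac1{4c}\int|\nabla S|^2d\mu,
$$
where the norm is that of $L^2(\mu)$. The function $h=S-u$ lies in $L^2(\mu)$ and $fh=fS-v$ is entire. Moreover $\Im h=-\Im u$. By Proposition \ref{variation},
$$
\Var_\mu(S)^{1/2}\leq\Var_\mu(\Re h)^{1/2}+\|\Re u\|\leq(1-p)^{-1/2}\|\Im u\|+\|\Re u\|.
$$
By the Cauchy--Schwarz inequality the square of the right hand side is at most $\frac{2-p}{1-p}\|u\|^2$.
\end{proof}

\section{The minimal integral as a function of the weight}

In this section $n=1$ and $0<p\leq2$. For a smooth real function $\psi$ on $\C$ we write
$$
\|\psi\|_{C^2}=\sup\big(|\psi|+|\nabla\psi|+|D^2\psi|\big),
$$
where $|D^2\psi|$ is the operator norm of the real Hessian. Let $\U$ be the set of smooth real $\psi$ with $\|\psi\|_{C^2}<1$. If $\psi$ lies in $\U$, then $|z|^2/2+\psi$ is convex. We put
$$
F(\psi)=\log m(|z|^2+\psi).
$$
If the geometric mean of two entire functions were always entire, $F$ would be convex by the Cauchy--Schwarz inequality. We shall see that the zeros of the minimizers are a true obstruction.

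\begin{thm}\label{nonconvex}
The function $F$ is not convex on $\U$.
\end{thm}

We argue by contradiction, and first draw some consequences from convexity. Let $\psi\in\U$ and $\varphi=|z|^2+\psi$, and let $f$ be a minimizer for $\varphi$, with measure $\mu$. Let $\tilde f$ be any entire function with $\tilde f(0)=1$ and $\int|\tilde f|^pe^{-\varphi}<\infty$. We define its {\it excess} by
$$
E=\log\int|\tilde f|^pe^{-\varphi}-F(\psi)\geq0,
$$
and we let $\nu$ be the probability measure with density proportional to $|\tilde f|^pe^{-\varphi}$.

\begin{lma}\label{consequences}
Assume that $F$ is convex on $\U$. If $\psi+\gamma\in\U$, then
\be\label{growth}
E\geq\int(1-e^{-\gamma})\,d\nu-\int\gamma\,d\mu.
\ee
If $\|\xi\|_{C^2}<\infty$, there is a constant $C$ independent of $\tilde f$ such that
\be\label{weak}
\Big|\int\xi\,d\nu-\int\xi\,d\mu\Big|\leq C\sqrt E.
\ee
In particular the minimizer is unique. Finally, if $f(w)=0$, then
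\be\label{double}
\int\frac{z^2}{(z-w)^2}\,d\mu=0.
\ee
\end{lma}
\begin{proof}
The convex function $t\mapsto F(\psi+t\gamma)-F(\psi)$ is defined in a neighbourhood of $[0,1]$. It lies below the smooth function $\log\int e^{-t\gamma}d\mu$ and agrees with it at $t=0$. The two functions therefore have the same derivative there, and
\be\label{tangent}
F(\psi+\gamma)-F(\psi)\geq-\int\gamma\,d\mu.
\ee
Using $\tilde f$ as a competitor we see that the left hand side is at most $E+\log\int e^{-\gamma}d\nu$. Since $\log x\leq x-1$, this gives \eqref{growth}.

With $\gamma=s\xi$ we get from \eqref{growth} that
$$
s\Big(\int\xi\,d\nu-\int\xi\,d\mu\Big)\leq E+Cs^2
$$
for $|s|\leq s_0$, where $s_0>0$ and $C$ do not depend on $\tilde f$. If $0<E\leq s_0^2$ we obtain \eqref{weak} by taking $s=\pm\sqrt E$, and if $E=0$ by letting $s$ tend to 0. If $E>s_0^2$ it holds because $\xi$ is bounded. When $\tilde f$ is a minimizer we get $\nu=\mu$, so $|\tilde f|=|f|$ and $\tilde f=f$.

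Now let $f(w)=0$ and put $h=e^{i\theta}z/(z-w)$, with $\theta$ real. Then $fh$ is entire, and $h\in L^2(\mu)$ since $|z-w|^{p-2}$ is locally integrable. By Proposition \ref{variation}, $h$ has mean zero. Let $g$ be a smooth real function of mean zero with $\|g\|_{C^2}<\infty$. For small real $t$, \eqref{tangent} gives
$$
\int|1+th|^pe^{-tg}d\mu\geq e^{F(\psi+tg)-F(\psi)}\geq1.
$$
Hence, by Lemma \ref{expansion},
$$
p\,\Re\int h^2d\mu\leq\int(p\Re h-g)^2d\mu.
$$
Such functions $g$ are dense among the real functions of mean zero in $L^2(\mu)$, so $\Re\int h^2d\mu\leq0$. As $\theta$ is arbitrary, \eqref{double} follows.
\end{proof}

The idea is now to change the weight in a way that does not move the minimizer to first order, but does affect the integral in \eqref{double}.

\begin{proof}[Proof of Theorem \ref{nonconvex}]
Assume that $F$ is convex. We first check that the minimizer has a zero for some $\psi$ in $\U$. Let $\psi=s\chi\,\Re (z^3)$, where $\chi\geq0$ is smooth, radial, compactly supported and not identically zero. For small $s>0$ we have $\psi\in\U$ and
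$$
\int z^3e^{-|z|^2-\psi}=-\frac s2\int\chi|z|^6e^{-|z|^2}+O(s^2)\neq0.
$$
By Proposition \ref{variation}, with $h=z^3$, the minimizer $f$ is therefore not the constant 1. By the submean inequality $|f|^p\leq Ce^{(|z|+1)^2}$, so if $f$ had no zeros it would be of the form $e^{\alpha z+\beta z^2}$. But $f$ is unique, hence invariant under $z\mapsto e^{2\pi i/3}z$, and this would force $\alpha=\beta=0$.

Among all $\psi$ in $\U$ and all zeros $w$ of the corresponding minimizers $f$, we now choose a pair for which the multiplicity $l$ of the zero is as small as possible. Note that $w\neq0$. We use the coordinate
$$
\zeta=z-w=re^{i\theta},
$$
and fix $\delta>0$ such that $f$ has no other zero in $r\leq7\delta$. Choose a smooth real function $\rho$ with compact support in $(3\delta,4\delta)$ such that
\be\label{moments}
\int\rho(r)r^3dr=0,\qquad\int\rho(r)r^{-1}dr=1.
\ee
The density of $\mu$ is smooth and positive for $0<r\leq7\delta$. So there is a smooth function $g$, supported in $3\delta<r<4\delta$, such that the measure $g\mu$ has density $\rho(r)\cos2\theta$.

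For small real $t$ let $f_t$ be the minimizer for $\varphi+tg$. We take $\tilde f=f_t$ in Lemma \ref{consequences}, so that $E$ and $\nu$ are formed with the unperturbed weight $\varphi$, and we put $\sigma=\sqrt E$. All constants below are independent of $t$. Since $E\leq2|t|\sup|g|$, Montel's theorem, Fatou's lemma and the uniqueness of $f$ show that $f_t$ tends to $f$ locally uniformly as $t\to0$. By Hurwitz' theorem $f_t$ has exactly $l$ zeros in $r<7\delta$, counted with multiplicity. By the minimality of $l$ they all lie at one point, $\zeta=b$, and $b\to0$. Thus, for $r<7\delta$,
$$
d\nu=e^u\,d\mu,\qquad u=lp\log|1-b/\zeta|+v,
$$
where $v$ is harmonic and tends to 0 locally uniformly as $t\to0$.

\bigskip

We claim that
\be\label{small}
b=O(\sigma)\quad\text{and}\quad\sup_{r\leq4\delta}|v|=O(\sigma).
\ee
Let $0\leq\chi\leq1$ now be a smooth function which is supported in $\delta<r<6\delta$ and equals 1 on $A=\{2\delta\leq r\leq5\delta\}$. Then $\gamma=\chi u$ tends to 0 in $C^2$, so \eqref{growth} applies for small $t$ and gives
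$$
\sigma^2\geq\int_{\delta<r<6\delta}\big(e^u-e^{(1-\chi)u}-\chi u\big)d\mu.
$$
The integrand vanishes for $\chi=0$, and its derivative with respect to $\chi$ is $u(e^{(1-\chi)u}-1)\geq0$. It is therefore nonnegative, and
$$
\sigma^2\geq\int_A(e^u-1-u)\,d\mu\geq c\int_Au^2
$$
with $c>0$. Since $u$ is harmonic on $A$, it follows that $u$ and its gradient are $O(\sigma)$ for $3\delta\leq r\leq4\delta$. By the residue theorem
$$
\int_{r=4\delta}\zeta\frac{\partial u}{\partial\zeta}\,d\zeta=\pi i\,lp\,b,
$$
so $b=O(\sigma)$. Then $v=O(\sigma)$ on the circle $r=4\delta$, and \eqref{small} follows from the maximum principle.

Next we show that
\be\label{secondorder}
\sigma=O(t^2).
\ee
The integral of $v\cos2\theta$ with respect to $\theta$ is a constant times $r^2$, so $\int gv\,d\mu=0$ by \eqref{moments}. In the series $\log|1-b/\zeta|=-\Re\sum_{j\geq1}b^j/(j\zeta^j)$, only the term $j=2$ contributes to the integral against $g\mu$. Hence $\int gu\,d\mu=O(\sigma^2)$, and so
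$$
\int g(e^u-1)\,d\mu=O(\sigma^2).
$$
Comparing $f_t$ with $f$ for the weight $\varphi+tg$ we get $e^E\int e^{-tg}d\nu\leq\int e^{-tg}d\mu$. As $\mu$ and $\nu$ have the same total mass, this can be written
$$
(e^{E}-1)\int e^{-tg}d\nu\leq\int_A(1-e^{-tg})(e^u-1)\,d\mu.
$$
For small $t$ the left hand side is at least $\sigma^2/2$, and the right hand side is $O(|t|\sigma^2+t^2\sigma)$. This proves \eqref{secondorder}.

\bigskip

Put $h=z/\zeta$ and $h_t=z/(\zeta-b)$. By \eqref{double}, applied to $\psi$ and to $\psi+tg$,
\be\label{both}
\int h^2d\mu=0\quad\text{and}\quad\int h_t^2e^{-tg}d\nu=0.
\ee
To compare these integrals we verify that
\be\label{compare}
\int h_t^2\,d\nu=\int h^2d\mu+O(\sigma).
\ee
Let $\kappa$ be a smooth cutoff function, equal to 1 for $r\leq\delta$ and supported in $r<2\delta$. Then $(1-\kappa)(h_t^2-h^2)=O(\sigma)$ uniformly on $\C$, and the real and imaginary parts of $(1-\kappa)h^2$ have finite $C^2$-norm. By \eqref{weak}, the estimate \eqref{compare} holds with the factor $1-\kappa$ inserted on both sides. For $r<7\delta$ the density of $\mu$ is $|\zeta|^{lp}q$, with $q$ smooth. Let $Q=\kappa z^2q$, which is a smooth function of $\zeta$ with compact support. Since $|\zeta|^{lp-2}$ is locally integrable, \eqref{small} gives
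\begin{align*}
\int\kappa h_t^2\,d\nu&=\int\frac{|\zeta-b|^{lp}}{(\zeta-b)^2}\,Q(\zeta)e^{v}\\
&=\int\frac{|\zeta|^{lp}}{\zeta^2}\,Q(\zeta+b)+O(\sigma)=\int\kappa h^2d\mu+O(\sigma).
\end{align*}
So \eqref{compare} holds.

On the support of $g$ we have $h_t^2e^u=h^2+O(\sigma)$. From \eqref{secondorder}, \eqref{both} and \eqref{compare} we now obtain
$$
0=\int h_t^2\,d\nu+\int h_t^2(e^{-tg}-1)\,d\nu=-t\int h^2g\,d\mu+O(t^2).
$$
But by \eqref{moments},
$$
\int h^2g\,d\mu=\iint(1+w/\zeta)^2\rho(r)\cos2\theta\,r\,dr\,d\theta=\pi w^2\neq0.
$$
This is a contradiction when $t$ is small and nonzero.
\end{proof}

\section{Symmetry breaking and the proof of Theorem 1.1}

The function $F$ is Lipschitz for the supremum norm, so by Theorem \ref{nonconvex} it is not midpoint convex. We can therefore fix $\psi$ and $g$ such that $\psi\pm g\in\U$ and
$$
\eta:=2F(\psi)-F(\psi+g)-F(\psi-g)>0.
$$
Then $\psi+\lambda g\in\U$ for $|\lambda|\leq1$, and $\|g\|_{C^2}<1$. For $z=(x,y)$ in $\C^N\times\C^N$ we define
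$$
\Phi_0=|z|^2+\sum_{j=1}^N\big(\psi(x_j)+\psi(y_j)\big),\qquad
S=\sum_{j=1}^N\big(g(x_j)-g(y_j)\big),
$$
and
$$
\Phi_s=\Phi_0+s\sqrt{1+S^2},\qquad0\leq s\leq1.
$$
These weights are smooth and differ from $|z|^2$ by bounded functions. Moreover
$$
\Phi_s-|z|^2/2=\sup_{|\lambda|\leq1}\Big(\Phi_0+s\lambda S-|z|^2/2+s\sqrt{1-\lambda^2}\Big)
$$
is a supremum of convex functions, hence convex. The involution $\tau(x,y)=(y,x)$ preserves $\Phi_s$ and changes the sign of $S$.

\begin{prop}\label{breaking}
Let $0<p<1$. If $N$ is large, there is an $s$ in $(0,1)$ such that no minimizer for $\Phi_s$ is invariant under $\tau$.
\end{prop}
\begin{proof}
Let $G(s)=\log m(\Phi_s)$. By \eqref{product}, $G(0)=2NF(\psi)$. Since $\Phi_1\geq\Phi_0+S$, the same formula gives
$$
G(1)\leq N\big(F(\psi+g)+F(\psi-g)\big)=G(0)-N\eta.
$$
As $S$ is bounded, $G$ is Lipschitz. Hence there is a point $s$ in $(0,1)$ where $G$ is differentiable and $G'(s)\leq-N\eta$.

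Let $f$ be any minimizer for this $\Phi_s$, with measure $\mu$. The smooth function
$$
s'\mapsto\log\int|f|^pe^{-\Phi_{s'}}
$$
lies above $G$ and agrees with it at $s$, so $G'(s)=-\int\sqrt{1+S^2}\,d\mu$. It follows that
\be\label{large}
\int S^2d\mu\geq N^2\eta^2-1.
\ee
On the other hand $|\nabla S|^2\leq2N$, and Theorem \ref{poincare} with $c=1/2$ gives
$$
\Var_\mu(S)\leq\frac{2-p}{1-p}\,N.
$$
For large $N$ these two inequalities imply that $\int S\,d\mu\neq0$. Then $\mu$ is not invariant under $\tau$, and neither is $f$.
\end{proof}

\subsection{From weights to convex domains}
To finish the proof of Theorem 1.1 we replace the weight by a fibration in balls, a device that goes back to Forelli and Rudin, \cite{FR}. Fix $N$ and $\Phi=\Phi_s$ as in Proposition \ref{breaking}. For integers $k>\max(\Phi(0),0)$ let
$$
\Omega_k=\{(z,z')\in\C^{2N}\times\C^k;\ |z'|^2+\Phi(z)/k<1\}.
$$
The defining function is smooth, has positive definite real Hessian and tends to infinity at infinity. So $\Omega_k$ is a smoothly bounded strongly convex domain containing the origin. If $f$ is holomorphic in $\Omega_k$, the submean inequality in $z'$ gives
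\be\label{inflate}
\int_{\Omega_k}|f|^p\geq\frac{\pi^k}{k!}\int_{\Phi<k}|f(z,0)|^p(1-\Phi/k)^k,
\ee
with equality if $f$ is independent of $z'$.

Suppose that for infinitely many $k$ the $p$-minimizer $f_k$ of $\Omega_k$ at the origin is unique. By \eqref{inflate} it is then independent of $z'$. It is also invariant under $\tau$, since $(z,z')\mapsto(\tau z,z')$ is a unitary map preserving $\Omega_k$. We compare $f_k$ with a minimizer for the weight $\Phi$. As $(1-\Phi/k)^k\leq e^{-\Phi}$ where $\Phi<k$, we get
$$
\int_{\Phi<k}|f_k|^p(1-\Phi/k)^k\leq m(\Phi).
$$
The sets $\{\Phi<k\}$ exhaust $\C^{2N}$, and $(1-\Phi/k)^k$ tends to $e^{-\Phi}$ locally uniformly. Hence a subsequence of $f_k$ converges locally uniformly to a $\tau$-invariant entire function with value 1 at the origin. By Fatou's lemma this function is a minimizer for $\Phi$, which contradicts Proposition \ref{breaking}.

Thus uniqueness fails on $\Omega_k$ for all large $k$. This property is not affected by a linear change of variables, so it also holds for
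$$
\Omega=\{(z,z');\ |z'|^2+\Phi(\sqrt k\,z)/k<1\}.
$$
Since $\Phi-|z|^2$ is bounded, $\Phi(\sqrt k\,z)/k=|z|^2+O(1/k)$ uniformly. For large $k$ the domain $\Omega$ therefore lies between the balls of radii $1-\epsilon$ and $1+\epsilon$, and Theorem 1.1 is proved.

\subsection{The range of exponents in Theorem \ref{poincare}}
The derivation of \eqref{large} is valid for all $0<p\leq2$. When $1\leq p\leq2$, the average of a minimizer $f$ and $f\circ\tau$ is an invariant minimizer. For its measure we then have $\Var_\mu(S)\geq N^2\eta^2-1$, although $|\nabla S|^2\leq2N$. So for these exponents Theorem \ref{poincare} does not hold with any constant independent of the dimension, even if $\Phi-|z|^2/2$ is convex.

\section{Laurent series and the proof of Theorem 1.2}

Fix $0<p<1$. Let $d$ be the smallest integer with $dp\geq2$ and put $\beta=dp-2$, so that $0\leq\beta<p$. By rotation it is enough to consider points $a$ of the positive real axis. We write a holomorphic function on the annulus as $f(z)=(a/z)^dH(z)$. Then $f$ is a $p$-minimizer at $a$ exactly when $H$ minimizes
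$$
J(H)=\int_r^1I_H(s)s^{-1-\beta}ds,\qquad I_H(s)=\frac1{2\pi}\int_0^{2\pi}|H(se^{i\theta})|^pd\theta,
$$
under the condition $H(a)=1$. Let $M=J(1)$ and $L=J(z)$. As $r\to0$ we have $M\to\infty$ and $L\to1/(p-\beta)$. We look at the points where the competitors 1 and $z/a$ are comparable,
$$
a=\Big(\frac L{\lambda M}\Big)^{1/p},\qquad 1/2\leq\lambda\leq2,
$$
so that $J(z/a)=\lambda M$. All asymptotic statements below refer to $r\to0$, and are uniform in $\lambda$ and in the choice of minimizer. If $\beta>0$ then $a\asymp r^{\beta/p}$, and if $\beta=0$ then $a\asymp(\log1/r)^{-1/p}$. In both cases
\be\label{scales}
M\asymp a^{-p},\qquad a\to0,\qquad r/a\to0,\qquad r^{1+\beta/p}/a^2\to0.
\ee

\begin{lma}
If $H=\sum c_jz^j$ is a minimizer at $a$, then $c_0=O(1)$,
\be\label{derivative}
aH'(a)=1-c_0+o(1),
\ee
and
\be\label{twoterm}
|c_0|^p+\lambda|1-c_0|^p\leq\min(1,\lambda)+o(1).
\ee
\end{lma}
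\begin{proof}
The two competitors show that $J(H)\leq M\min(1,\lambda)$. By the submean inequality on discs of radius $|z|/2$,
$$
|H(z)|\leq C|z|^{\beta/p}/a\qquad\text{for }2r\leq|z|\leq1/2.
$$
Cauchy's estimates on the circles of radii $1/2$ and $2r$ then give, for $j\geq1$,
$$
|c_j|\leq C2^j/a,\qquad|c_{-j}|\leq C(2r)^jr^{\beta/p}/a.
$$
By \eqref{scales} it follows that $H=c_0+c_1z+o(1)$ for $a/2\leq|z|\leq2a$. Therefore
$$
c_0+c_1a=1+o(1)\quad\text{and}\quad aH'(a)=c_1a+o(1).
$$
This gives \eqref{derivative}, and also $c_0=O(1)$ since $c_1a=O(1)$.

Write $H=H_-+H_+$, where $H_-$ contains the terms with $j\leq0$ and $H_+$ those with $j\geq1$. The estimates for the coefficients show that $|H_+|\leq C|z|/a$ for $|z|\leq a$, and that $|H_-|\leq C$ for $|z|\geq a$. By subharmonicity, $I_{H_-}(s)\geq|c_0|^p$ and $I_{H_+}(s)\geq|c_1|^ps^p$. Using $|x+y|^p\geq|x|^p-|y|^p$ we find that
$$
J(H)\geq\int_r^a\big(|c_0|^p-C(s/a)^p\big)s^{-1-\beta}ds+\int_a^1\big(|c_1|^ps^p-C\big)s^{-1-\beta}ds.
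$$
Since $\beta<p$,
$$
\int_r^a(s/a)^ps^{-1-\beta}ds+\int_a^1s^{-1-\beta}ds=O\big(a^{-\beta}\log(1/a)\big)=o(M).
$$
Hence $J(H)\geq M\big(|c_0|^p+\lambda|c_1a|^p-o(1)\big)$, and \eqref{twoterm} follows.
\end{proof}

We can now prove Theorem 1.2. By \eqref{twoterm},
$$
|c_0|^p+|1-c_0|^p\leq1+o(1).
$$
Because $p<1$, the function $|c|^p+|1-c|^p$ is strictly larger than 1 for all complex $c$ other than 0 and 1. Thus, for small $r$, every minimizer is of exactly one of two types: either $c_0=o(1)$ or $c_0=1+o(1)$. Again by \eqref{twoterm}, only the first type occurs for $\lambda=1/2$ and only the second for $\lambda=2$.

Fix such an $r$. For each type, the set of $\lambda$ in $[1/2,2]$ for which it occurs is closed. Indeed, let $H_j$ be minimizers at points $a_j\to a$. A subsequence converges locally uniformly to a function $H_\infty$ with $H_\infty(a)=1$. If $H$ is a minimizer at $a$, then by Fatou's lemma
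$$
J(H_\infty)\leq\liminf J(H_j)\leq\lim J(H)/|H(a_j)|^p=J(H).
$$
So $H_\infty$ is a minimizer, and its constant term is the limit of those of the $H_j$.

The two closed sets are nonempty and cover an interval, so they intersect. At the corresponding point $a$ there is a minimizer of each type. By \eqref{derivative} they give two $p$-minimizers $f$ with different values of $f'(a)$. Each of them satisfies
$$
K_p(z)\geq K_p(a)|f(z)|^p,
$$
with equality at $z=a$. If $K_p$ were differentiable at $a$, both would have $f'(a)=(2/p)\,\partial\log K_p/\partial z\,(a)$. Hence $K_p$ is not differentiable at $a$, and the theorem is proved.

\end{document}
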